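\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kummer Covers and Smooth Realizations of Line Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto, McCoy and Park showed that an $(n_k)$-configuration with $k\geq4$ that is realized by smooth 2-spheres in the complex projective plane satisfies $n\geq k^2$. We improve the leading coefficient, proving that $n>\frac{121}{120}k^2-k$. This follows from a Hirzebruch-type inequality for arbitrary smooth line arrangements, which we obtain by applying Furuta's $10/8$-theorem to a Kummer cover. For locally flat spheres we prove $n\geq k^2+k^{4/3-o(1)}$.
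\end{abstract}
\maketitle

\section{Introduction}

Deciding which incidence patterns can occur among lines in a projective plane is an old problem, and configurations are among its most studied cases~\cite{Gru}. An \emph{$(n_k)$-configuration} consists of $n$ abstract lines, any two meeting exactly once, and $n$ distinguished points, with $k$ of these points on each line and $k$ lines through each of these points. Counting the lines that meet a given one shows that
\begin{equation}\label{eq:trivial}
n\geq k^2-k+1,
\end{equation}
with equality for finite projective planes.

Ruberman and Starkston~\cite{RS} asked which patterns occur when complex lines in $\CP^2$ are replaced by smooth, or locally flat, 2-spheres in the homology class of a line. These are the \emph{smooth} and \emph{topological $\C$-realizations}; see Section~\ref{sec:def}. They showed that the planes $\mathbb P^2(\F_q)$ have no topological $\C$-realization. Aceto and Golla~\cite{AG} then proved that a topologically realized $(n_k)$-configuration has $n\geq k^2-5$, and Aceto, McCoy and Park~\cite{AMP} used Donaldson's theorem to prove $n\geq k^2$ in the smooth category when $k\geq4$. Both bounds exceed \eqref{eq:trivial} by a term linear in $k$. We show that in the smooth category the excess is at least quadratic.

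\begin{thm}\label{thm:main}
If an $(n_k)$-configuration with $k\geq4$ has a smooth $\C$-realization, then
\[
n\;\geq\; k^2-k+1+\frac{(k+3)^2}{120}\;>\;\frac{121}{120}\,k^2-k .
\]
\end{thm}

This is stronger than $n\geq k^2$ for all $k\geq113$. For smaller $k$ it adds nothing to~\cite{AMP}; in particular, the case of $(16_4)$-configurations remains open.

Theorem~\ref{thm:main} is deduced from an inequality that holds for all arrangements. Let $t_r$ be the number of points lying on exactly $r$ lines. An arrangement is a \emph{pencil} if all its lines have a common point.

\begin{thm}\label{thm:hirz}
If an arrangement of $n$ lines is not a pencil and has a smooth $\C$-realization, then
\[
4t_2+\sum_{r\geq3}(15-r)\,t_r\;\geq\;3n .
\]
\end{thm}

For complex lines, Hirzebruch's inequality~\cite{Hir} guarantees a double or triple point. Aceto and Golla ask whether this persists for spheres. They find a point of multiplicity at most $7$ in a non-trivial smooth arrangement whose multiplicities are all odd, and one of multiplicity at most $4$ in a non-trivial topological arrangement whose multiplicities and number of lines are all even~\cite[Theorems~1.1 and~1.2]{AG}; see~\cite{GP} for extensions to conics. We know of no earlier bound without such parity assumptions. Theorem~\ref{thm:hirz} gives one.

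\begin{cor}
In a smoothly $\C$-realized arrangement that is not a pencil, the average multiplicity of the intersection points is less than $15$. In particular, some intersection point lies on at most $14$ lines.
\end{cor}

\begin{proof}
Since $4\leq 15-2$, Theorem~\ref{thm:hirz} gives $\sum_{r\geq2}(15-r)t_r>0$.
\end{proof}

For large $k$, the bound $n\geq k^2$ can also be improved without assuming smoothness.

\begin{thm}\label{thm:top}
If $k$ is sufficiently large and an $(n_k)$-configuration has a topological $\C$-realization, then
\[
n\;\geq\; k^2+10^{-6}\,\frac{k^{4/3}}{(\log k)^{2/3}} .
\]
\end{thm}

More is known for complex lines. Hirzebruch's inequality gives $n\geq k^2+k-5$ (see~\cite{AG}), a bound that Theorem~\ref{thm:main} overtakes at $k=231$. Langer's inequality~\cite{Lan} gives $n\geq\frac32k^2-3k+3$ for $k\geq5$ \cite[Appendix~A]{AMP}, and the complex Szemer\'edi--Trotter theorem of T\'oth and Zahl~\cite{Tot,Zah} gives $n\geq ck^3$ for some $c>0$. We do not reach either of the last two bounds.

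The proof of Theorem~\ref{thm:main} has two steps. In Section~\ref{sec:kummer} we study Hirzebruch's Kummer cover with group $(\Z/2)^{n-1}$ \cite{Hir}, built over a smooth realization. When the multiplicities are large, its intersection form is nearly definite. The main new observation is that this cover is spin under a single global parity condition, whatever the individual multiplicities are. Furuta's theorem can then take the place of the Bogomolov--Miyaoka--Yau inequality, and Theorem~\ref{thm:hirz} follows. Furuta's theorem was applied to arrangements with odd multiplicities in~\cite{AG}, using a different 4-manifold. In the second step, in Section~\ref{sec:main}, we apply Theorem~\ref{thm:hirz} to a random subarrangement, as in the probabilistic proof of the crossing lemma~\cite{AZ}. Here it is essential that the inequality has no parity hypothesis.

Theorem~\ref{thm:top} is proved in Section~\ref{sec:top}. We apply an inequality of Aceto and Golla to a random subarrangement that is biased towards even multiplicities. The bias comes from a weight with non-negative Fourier coefficients, in the spirit of the linear programming bound for codes~\cite{MRRW}.

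The results above leave the order of growth undetermined.

\begin{ques}
Do smoothly $\C$-realizable $(n_k)$-configurations satisfy $n\geq ck^3$, or at least $n/k^2\to\infty$ as $k\to\infty$? Do topologically $\C$-realizable ones satisfy $n\geq(1+c)k^2$ for some $c>0$ and all large $k$?
\end{ques}

\section{Line arrangements and configurations}\label{sec:def}

We follow the terminology of~\cite{RS,AMP}.

\begin{defn}
A \emph{combinatorial line arrangement} is a finite incidence structure of lines and points in which any two lines share exactly one point. The \emph{multiplicity} of a point is the number of lines through it. The arrangement is an \emph{$(n_k)$-configuration} if its set of lines $\cL$ has $n$ elements and there is a set $\cK$ of $n$ points of multiplicity $k\geq 3$ such that every line contains exactly $k$ points of $\cK$.
\end{defn}

\begin{defn}
A \emph{smooth} (respectively \emph{topological}) \emph{$\C$-realization} of an arrangement assigns to each line a smoothly (respectively locally flatly) embedded oriented 2-sphere in $\CP^2$, homologous to a complex line. The spheres must meet positively and transversely, in the pattern given by the incidence relation.
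\end{defn}

\begin{rem}\label{rem:local}
Each intersection point may be assumed to have an oriented chart in which the spheres are complex lines. In the topological category we take this as the meaning of transversality; it is the local model used for the blow-ups in~\cite{RS,AG}. In the smooth category it can be arranged as follows. Make the spheres linear in an oriented chart $(z,w)$, with one of them equal to $\{z=0\}$. The others are graphs $w=a_iz+b_i\bar z$, and positivity means that $|a_i-a_j|>|b_i-b_j|$ for $i\neq j$. Scaling all the $b_i$ to zero preserves these inequalities. Insert the resulting isotopy of links in a thin spherical shell around the point.
\end{rem}

In such a chart we can \emph{push a sphere off} a point of multiplicity $r\geq3$, by a small translation that is cut off away from the origin. This replaces the point by one point of multiplicity $r-1$ and $r-1$ double points. We therefore always assume that, in a realized configuration, every intersection point outside $\cK$ is a double point. The two lines through such a point form a \emph{residual pair}. Put
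\[
d=n-(k^2-k+1).
\]
Each line belongs to $d$ residual pairs, so there are $nd/2$ of them. For $A\subset\cL$, let $e(A)$ be the number of residual pairs contained in $A$, and let $m_P(A)$ be the number of lines of $A$ through a point $P$.

Besides the $G$-signature theorem~\cite{AS}, we use the following results.

\begin{thm}[Furuta~\cite{Fur}; Donaldson~\cite{Don} for definite forms]\label{thm:furuta}
Every closed connected smooth spin 4-manifold $Z$ satisfies $b_2(Z)\geq\frac54|\sigma(Z)|$.
\end{thm}

\begin{thm}[{\cite[Theorem~3.1, case $q=2$]{AG}}]\label{thm:AG}
Suppose that a topologically $\C$-realized arrangement has an even number $a$ of lines and that all its intersection points have even multiplicity. Then $\sum_{r\geq2}(r-4)t_r\leq a$.
\end{thm}

\section{Kummer covers}\label{sec:kummer}

Let $S_1,\dots,S_n\subset\CP^2$ be a smooth $\C$-realization of an arrangement. Let $S$ be the union of the spheres, let $U=\CP^2\smallsetminus S$, and let $\mu_i\in H_1(U;\Z)$ be the meridian of $S_i$. For an intersection point $P$, put
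\[
\mu_P=\sum_{S_i\ni P}\mu_i .
\]
This is the class of a generic Hopf fibre in a small 3-sphere around $P$. If $P\in S_i$, take a small circle around $P$ in $S_i$, and let $T_{P,i}\subset U$ be the boundary of the solid torus formed by the normal discs to $S_i$ over that circle. The torus $T_{P,i}$ has a basis of loops in the classes $\mu_i$ and $\mu_P$.

The next lemma is standard for complex lines; see also~\cite{Sug} for the homology of $U$ in the present setting.

\begin{lem}\label{lem:homology}
The group $H_1(U;\Z)$ is generated by the $\mu_i$ with the single relation $\sum_i\mu_i=0$. The group $H_2(U;\Z)$ is generated by the tori $T_{P,i}$.
\end{lem}

\begin{proof}
By duality, $H_j(U)\cong H^{4-j}(\CP^2,S)$. The restriction $H^2(\CP^2)\to H^2(S)=\Z^n$ is the diagonal embedding. The exact sequence of the pair thus gives the first statement, together with an isomorphism $H^1(S)\cong H_2(U)$. This isomorphism is the composite of the duality $H^1(S)\cong H_3(\CP^2,U)$ and the boundary map. Now $H^1(S)$ is the first cohomology of the incidence graph. It is therefore generated by the classes that count intersections with the small circles chosen above. Each such class is dual to the corresponding solid torus, whose boundary is $T_{P,i}$.
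\end{proof}

From now on we assume that the arrangement is not a pencil, so $n\geq3$. Put
\[
N=\sum_{r\geq3}t_r,\qquad I=\sum_{r\geq3}rt_r,\qquad G=H_1(U;\F_2)\cong\F_2^{\,n-1}.
\]
Let $Y$ be the blow-up of $\CP^2$ at the $N$ points of multiplicity at least three. The proper transforms of the $S_i$ and the exceptional spheres $E_P$ form a union $D$ of $n+N$ spheres with $t_2+I$ nodes, and $Y\smallsetminus D=U$. For a component $C$ of $D$, write $\mu_C\in G$ for the class of its meridian. The meridian of $E_P$ has class $\mu_P$.

A sum of distinct $\mu_i$ vanishes in $G$ only if it is empty or has $n$ terms. As the arrangement is not a pencil, the two meridians at any node of $D$ are therefore linearly independent in $G$. Hence the regular $G$-cover $\widetilde U\to U$ extends to a branched cover
\[
\pi\colon Z\longrightarrow Y,
\]
where $Z$ is a closed, connected, oriented, smooth 4-manifold. The local models are $(z,w)\mapsto(z^2,w)$ over smooth points of $D$ and $(z,w)\mapsto(z^2,w^2)$ over nodes. We call $Z$ the \emph{Kummer cover}. Its Euler characteristic and signature are the same as in the complex case~\cite{Hir}.

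\begin{lem}\label{lem:invariants}
We have
\[
\frac{\chi(Z)}{|G|}=3-n+\frac{t_2+I}{4},\qquad
\frac{\sigma(Z)}{|G|}=1+\frac{I-3N-n}{4}.
\]
\end{lem}

\begin{proof}
Let $\nu=t_2+I$. The smooth part of $D$ has Euler characteristic $2(n+N)-2\nu$, and $\chi(U)=3+N-2(n+N)+\nu$. Points of $U$, smooth points of $D$ and nodes have $|G|$, $|G|/2$ and $|G|/4$ preimages respectively. Adding the three contributions gives the first formula.

Each $g\neq0$ in $G$ is an involution of $Z$. By the $G$-signature theorem, its $g$-signature is the self-intersection of the two-dimensional part of its fixed set, which is the disjoint union of the surfaces $\pi^{-1}(C)$ with $\mu_C=g$. The surface $\pi^{-1}(C)$ covers $C$ with degree $|G|/2$, and the square of its normal bundle is the pullback of that of $C$. So its self-intersection is $|G|\,C^2/4$. The average of the $g$-signatures over $G$ is $\sigma(Y)$, whence
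\[
1-N=\frac{\sigma(Z)}{|G|}+\frac14\sum_C C^2 .
\]
Finally, $\sum_CC^2=(n-I)-N$.
\end{proof}

The following lemma is the key to the proof.

\begin{lem}\label{lem:spin}
If $n+t_4+t_6+t_8+\cdots$ is even, then $Z$ is spin.
\end{lem}

\begin{proof}
\setcounter{claim}{0}
We construct a double cover of $\widetilde U$ and use it to twist a spin structure pulled back from $U$.

\begin{claim}
There is a quadratic form $q\colon G\to\F_2$, with polar form $b$, such that $q(\mu_C)=1$ for every component $C$ of $D$, and $b(\mu_i,\mu_P)=0$ for every intersection point $P\in S_i$.
\end{claim}

\begin{proof}[Proof of Claim]
At each point of even multiplicity at least four, choose three of the spheres through it. Their indices span a triangle. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ formed by these triangles. Two spheres meet only once, so the triangles are edge-disjoint. For the same reason, the subgraph of $\Gamma$ induced on the spheres through a point $P$ consists of the triangle of $P$, if there is one, and has no other edges. Define a quadratic form on $\F_2^n$ by
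\[
q(x)=\sum_i x_i^2+\sum_{ij\in\Gamma}x_ix_j .
\]
All degrees in $\Gamma$ are even, so $\mathbf 1=(1,\dots,1)$ lies in the radical of $b$. Also $q(\mathbf 1)=n+3(t_4+t_6+\cdots)=0$ by hypothesis. Thus $q$ descends to $G=\F_2^n/\langle\mathbf 1\rangle$.

Clearly $q(\mu_i)=1$. If $P$ has multiplicity $r\geq3$, then $q(\mu_P)$ equals $r$ for odd $r$ and $r+3$ for even $r$, so $q(\mu_P)=1$. Lastly, $b(\mu_i,\mu_P)$ counts the neighbours of $i$ among the spheres through $P$, and there are $0$ or $2$ of them.
\end{proof}

\begin{claim}
There is a class $\theta\in H^1(\widetilde U;\F_2)$ that is non-zero on the meridian of every component of every surface $\pi^{-1}(C)$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose a bilinear form $B$ on $G$ with $B(g,g)=q(g)$. Let $\widehat G=\{\pm1\}\times G$, with product
\[
(\epsilon,g)(\epsilon',g')=\bigl(\epsilon\epsilon'(-1)^{B(g,g')},\,g+g'\bigr).
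\]
In this central extension of $G$, any lift of $g$ has square $(-1)^{q(g)}$, and lifts of $g$ and $g'$ commute exactly when $b(g,g')=0$.

The obstruction to lifting $\rho\colon\pi_1(U)\to G$ to $\widehat G$ is a class in $H^2(U;\F_2)$. Since $H_1(U;\Z)$ is free, this group is $\operatorname{Hom}(H_2(U;\Z),\F_2)$. The obstruction vanishes on each torus $T_{P,i}$, because lifts of $\mu_i$ and $\mu_P$ commute. By Lemma~\ref{lem:homology} it is zero, so there is a lift $\widehat\rho\colon\pi_1(U)\to\widehat G$.

On $\pi_1(\widetilde U)=\ker\rho$ the lift takes values in $\{\pm1\}$, and this defines $\theta$. A meridian of $\pi^{-1}(C)$ projects to the square of a meridian of $C$. Its image under $\widehat\rho$ is therefore $(-1)^{q(\mu_C)}=-1$.
\end{proof}

The class $w_2(\CP^2)$ is dual to $S_1$, so $U$ is spin. Pull a spin structure back to $\widetilde U$. Near a smooth point of $\pi^{-1}(D)$, the covering is $(z,w)\mapsto(z^2,w)$ on the product of a punctured disc and a disc. This product has two spin structures. The one given by the rotation-invariant framing does not extend over $\{z=0\}$, and it pulls back to itself. The other differs from it by the generator of $H^1(\,\cdot\,;\F_2)$, which pulls back to zero. So in either case the pulled-back structure fails to extend over the meridian disc.

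After twisting by $\theta$, the structure extends over every meridian disc, and hence over the smooth part of $\pi^{-1}(D)$. Thus $w_2(Z)$ vanishes on the complement of a finite set, and so $w_2(Z)=0$.
\end{proof}

It remains to bound $b_1(Z)$. The characters of $G$ correspond to the subsets $A\subset\{1,\dots,n\}$ of even size: the character $\omega_A\colon G\to\F_2$ is non-zero on $\mu_i$ exactly when $i\in A$. For $A\neq\emptyset$, let $U_A$ be the complement of the spheres indexed by $A$. Let $\widehat U_A$ be its double cover that is non-trivial on all their meridians. Put
\[
\beta(A)=b_1(\widehat U_A)-b_1(U_A),\qquad \beta(\emptyset)=0,
\]
and let $\bar\beta$ be the average of $\beta(A)$ over the $|G|$ subsets of even size.

\begin{lem}\label{lem:b1}
We have $b_1(Z)\leq|G|\,\bar\beta$.
\end{lem}

\begin{proof}
Split $H_1(Z;\Q)$ into eigenspaces for $G$. The invariant part is $H_1(Y;\Q)=0$. For $A\neq\emptyset$, let $V_A\subset Y$ be the complement of all the $E_P$ and of the proper transforms of the spheres in $A$. It is $U_A$ with finitely many points removed. The complement of $\pi^{-1}(V_A)$ in $Z$ has codimension two, so $H_1(\pi^{-1}(V_A);\Q)$ maps equivariantly onto $H_1(Z;\Q)$. The quotient $\pi^{-1}(V_A)/\ker\omega_A$ is the restriction of $\widehat U_A$ to $V_A$. By transfer, the $(-1)^{\omega_A}$-eigenspace of $H_1(\pi^{-1}(V_A);\Q)$ has dimension $\beta(A)$. Now sum over $A$.
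\end{proof}

Estimates of the next kind are well known for complex arrangements~\cite{CDO,PS}. We give a proof that works for spheres.

\begin{lem}\label{lem:beta}
Let $A$ have even size and let $j\in A$. Then
\[
\beta(A)\leq\sum\bigl(m_P(A)-2\bigr),
\]
where the sum is over the points $P\in S_j$ for which $m_P(A)$ is even.
\end{lem}

\begin{proof}
Let $\omega\in H^1(U_A;\F_2)$ classify $\widehat U_A$, and let $K$ be the kernel of the cup product with $\omega$ on $H^1(U_A;\F_2)$. By Lemma~\ref{lem:homology}, $\dim H^1(U_A;\F_2)=b_1(U_A)$. The Gysin sequence of the double cover gives
\[
b_1(\widehat U_A)\leq\dim H^1(\widehat U_A;\F_2)=b_1(U_A)-1+\dim K .
\]
So $\beta(A)$ is at most the dimension of $\{\eta\in K\mid\eta(\mu_j)=0\}$.

Take such an $\eta$. Let $P\in S_j$ be an intersection point of the subarrangement $A$, of multiplicity $m$. Define $\mu_P$ and $T_{P,i}$ with respect to this subarrangement. Evaluating $\eta\cup\omega$ on $T_{P,i}$ gives
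\[
m\,\eta(\mu_i)+\eta(\mu_P)=0
\]
for every $i\in A$ with $P\in S_i$. The case $i=j$ shows that $\eta(\mu_P)=0$. If $m$ is odd, then all these $\eta(\mu_i)$ vanish. If $m$ is even, then the $m-1$ values with $i\neq j$ have sum zero, which leaves $m-2$ parameters. Every other sphere of $A$ meets $S_j$, so these parameters determine $\eta$.
\end{proof}

\begin{lem}\label{lem:average}
If $n\geq5$, then $\bar\beta\leq(2n-9)/8$.
\end{lem}

\begin{proof}
Number the spheres so that the last three have no common point. Let $A$ be a uniformly random subset of even size, and condition on its least element being $j$. If $j\geq n-2$, then $|A|=2$ and $\beta(A)=0$ by Lemma~\ref{lem:beta}.

Suppose that $j\leq n-3$. Divide $\{j+1,\dots,n\}$ into blocks according to the point at which each sphere meets $S_j$. By the choice of numbering there are at least two blocks. The set $A\smallsetminus\{j\}$ is a uniformly random odd subset of $\{j+1,\dots,n\}$, so it meets each block in a uniformly random subset. If that subset has $u$ elements, the block contributes $u-1$ to the sum in Lemma~\ref{lem:beta} when $u$ is odd, and nothing otherwise. For a block of size $s$, the expected contribution is $(s-1)/4=0$ if $s=1$, and $(s-2)/4$ if $s\geq2$. Since $n-j\geq3$, either there are at least three blocks, or there are two and one of them has $s\geq2$. In both cases the conditional expectation of $\beta(A)$ is at most $(n-j-3)/4$.

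The event $j=1$ has probability $1/2$. Hence $\bar\beta\leq\frac12\cdot\frac{n-4}{4}+\frac12\cdot\frac{n-5}{4}$.
\end{proof}

\section{Proof of $n\geq k^2-k+1+(k+3)^2/120$}\label{sec:main}

We first prove the inequality for general arrangements.

\begin{proof}[Proof of Theorem~\ref{thm:hirz}]
Write $\Phi=4t_2+15N-I$ for the left-hand side. If $n\leq4$, all multiplicities are at most three, and $\Phi=4(t_2+3t_3)=2n(n-1)\geq3n$. So assume that $n\geq5$.

Suppose first that $n+t_4+t_6+\cdots$ is even. Then $Z$ is spin by Lemma~\ref{lem:spin}, and Theorem~\ref{thm:furuta} gives
\[
\chi(Z)+2b_1(Z)\geq b_2(Z)\geq\tfrac54\sigma(Z).
\]
Multiplying by $16/|G|$ and using Lemmas~\ref{lem:invariants} and~\ref{lem:b1}, we get
\[
48-16n+4t_2+4I+32\bar\beta\;\geq\;20+5I-15N-5n,
\]
that is,
\begin{equation}\label{eq:furuta}
\Phi\geq11n-28-32\bar\beta .
\end{equation}
By Lemma~\ref{lem:average}, $32\bar\beta\leq8n-36$. So $\Phi\geq3n+8$.

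Now suppose that $n+t_4+t_6+\cdots$ is odd. The normal bundle of $S_1$ has Euler number one. Choose a section with a single positive transverse zero, lying away from the other spheres, and take it to be a non-zero constant in the chart around each intersection point on $S_1$. A small multiple of this section is a sphere $S_0$ that meets each $S_i$ once, positively, at a new double point.

Adding $S_0$ increases the number of lines by one and $t_2$ by $n$, and it changes no other $t_r$. So \eqref{eq:furuta} applies to the enlarged arrangement. By Lemma~\ref{lem:beta} with $j=0$, we have $\beta(A)=0$ whenever $0\in A$. The new average of $\beta$ is therefore $\bar\beta/2$, and
\[
\Phi+4n\geq11(n+1)-28-16\bar\beta\geq7n+1 .
\]
Thus $\Phi\geq3n+1$.
\end{proof}

Applied to a whole configuration, Theorem~\ref{thm:hirz} gives only a bound on $d$ that is linear in $k$. To do better, we keep each line with probability $p$. This scales the multiplicities by $p$ but the number of residual pairs by $p^2$.

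\begin{lem}\label{lem:subsets}
In a smoothly $\C$-realized $(n_k)$-configuration, every $A\subset\cL$ satisfies
\[
4e(A)+15n\geq(k+3)|A| .
\]
\end{lem}

\begin{proof}
If the lines of $A$ have a common point, then $|A|\leq k$, and $(k+3)k\leq15n$ by \eqref{eq:trivial}. Otherwise Theorem~\ref{thm:hirz} applies to $A$. Each residual pair in $A$ contributes $4$ to its left-hand side. A point $P\in\cK$ contributes $0$ if $m_P(A)\leq1$, contributes $4$ if $m_P(A)=2$, and contributes $15-m_P(A)$ otherwise. In every case this is at most $15-m_P(A)$. Since $\sum_{P\in\cK}m_P(A)=k|A|$, we obtain $4e(A)+15n-k|A|\geq3|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $d\geq(k+3)^2/120$. For $4\leq k\leq26$ this is weaker than the bound $d\geq k-1$ of~\cite[Theorem~1.1]{AMP}. For $k\geq27$, put each line in $A$ independently with probability $p=30/(k+3)$. Then $\E|A|=pn$ and $\E\,e(A)=p^2nd/2$. Taking expectations in Lemma~\ref{lem:subsets} and dividing by $n$ gives
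\[
2p^2d+15\geq(k+3)p=30 .
\]
Hence $d\geq15/(2p^2)=(k+3)^2/120$.
\end{proof}

\section{Proof of $n\geq k^2+k^{4/3-o(1)}$ for topological realizations}\label{sec:top}

Fix a topologically $\C$-realized $(n_k)$-configuration. For $A\subset\cL$ and $P\in\cK$, write $m_P=m_P(A)$ and put
\[
x_P=(-1)^{m_P},\qquad \Theta=\sum_{P\in\cK}x_P,\qquad W=\sum_{P\in\cK}m_Px_P .
\]
We regard all of these as functions of $A$. The next lemma is the only topological input.

\begin{lem}\label{lem:W}
Every $A\subset\cL$ satisfies $W(A)\leq8n+2e(A)$.
\end{lem}

\begin{proof}
The case $A=\emptyset$ is clear. Let $|A|$ be even and positive. At each $P\in\cK$ with $m_P\geq3$ odd, push one sphere of $A$ off $P$. Theorem~\ref{thm:AG} applies to the resulting arrangement. Each residual pair in $A$ contributes $-2$ to $\sum(r-4)t_r$. A point $P\in\cK$ with $m_P=m$ contributes $0$ if $m\leq1$, contributes $m-4$ if $m\geq2$ is even, and gives rise to the contribution $(m-5)-2(m-1)=-m-3$ if $m\geq3$ is odd. In every case this is at least $(-1)^mm-4$. Hence
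\[
W(A)\leq4n+2e(A)+|A|\leq5n+2e(A).
\]

If $|A|$ is odd, delete a line $L$ from $A$. This does not increase $e(A)$, and it changes $W$ by at most $\sum_{P\in\cK\cap L}(2m_P-1)\leq k+2(n-1)\leq3n$.
\end{proof}

For the rest of the section $k$ is large. We assume that $n\leq2k^2$, since otherwise Theorem~\ref{thm:top} holds. Put
\[
\lambda=250(k\log k)^{1/3},\qquad p=\lambda/k,\qquad \tau=1-2p\geq\tfrac12 .
\]
Let $s$ be the largest even integer not exceeding $\lambda k/(100\log k)$, and put $h=\frac13\sqrt{ns}$. Note that $s=o(n)$. Let $A$ contain each line independently with probability $p$. We will average Lemma~\ref{lem:W} against the non-negative weight
\[
w=\Theta^s(\Theta+h)^2 .
\]

For $V\subset\cK$, put $x_V=\prod_{P\in V}x_P$, and let $\partial V$ be the set of lines containing an odd number of points of $V$. Then $x_V=(-1)^{|A\cap\partial V|}$. Write $j_P(V)$ for the number of lines of $\partial V$ through $P$. By independence,
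\begin{gather}
\E\,x_V=\tau^{|\partial V|},\qquad \E\bigl[e(A)\,x_V\bigr]\leq\frac{nd}{2}\,p^2\tau^{|\partial V|-2}\leq2p^2nd\,\tau^{|\partial V|},\label{eq:E1}\\
\E[m_Px_V]=p\,\tau^{|\partial V|}\bigl(k-(1+\tau^{-1})j_P(V)\bigr)\geq p\,\tau^{|\partial V|}\bigl(k-3j_P(V)\bigr).\label{eq:E2}
\end{gather}

Regard $w$ as a symmetric polynomial in the variables $x_P$, and reduce it using only the relations $x_P^2=1$. This gives
\[
w=\sum_{V\subset\cK}c_{|V|}\,x_V,
\]
where every $c_i\geq0$, and $c_i=0$ for $i>s+2$. The polynomial $w$ is non-negative on the whole cube $\{\pm1\}^{\cK}$, so $c_i\leq c_0$. From \eqref{eq:E1} we get
\begin{equation}\label{eq:e}
c_0\leq\E\,w,\qquad \E\bigl[e(A)\,w\bigr]\leq2p^2nd\;\E\,w .
\end{equation}

\begin{lem}\label{lem:bias}
We have $\E[\Theta w]\geq\frac h2\,\E\,w$.
\end{lem}

\begin{proof}
Let $M_i=\E\,\Theta^i$. By \eqref{eq:E1}, every term in the expansion of $M_i$ is non-negative. Keeping only the terms of $M_s$ in which $s/2$ distinct points each occur twice, we find
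\[
M_s\geq\binom{n}{s/2}\frac{s!}{2^{s/2}}\geq\Bigl(\frac{2n}{s}\Bigr)^{s/2}\Bigl(\frac s3\Bigr)^s2^{-s/2}=h^s .
\]
Jensen's inequality gives $M_{s+2}\geq M_s^{1+2/s}\geq h^2M_s$. Therefore
\[
h\,\E\,w=hM_{s+2}+2h^2M_{s+1}+h^3M_s\leq2hM_{s+2}+2h^2M_{s+1}.
\]
The right-hand side is at most $2\,\E[\Theta w]=2M_{s+3}+4hM_{s+2}+2h^2M_{s+1}$.
\end{proof}

To pass from $\Theta$ to $W$, we need the numbers $j_P(V)$ in \eqref{eq:E2} to be small on average. Call $V$ \emph{good} if
\[
\sum_{P\in V}j_P(V)\leq\frac k4|V|\qquad\text{and}\qquad\sum_{P\in\cK\smallsetminus V}j_P(V)\leq\frac k4(n-|V|).
\]
Let $\mathcal B$ be the family of sets of size at most $s+3$ that are not good. The empty set is good.

\begin{lem}\label{lem:bad}
We have $\sum_{V\in\mathcal B}\tau^{|\partial V|}=o(1/n)$ as $k\to\infty$.
\end{lem}

\begin{proof}
We claim that every $V\in\mathcal B$ satisfies $|\partial V|\geq k|V|/8$ or $|\partial V|\geq k^2/64$.

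If the second condition fails, then
\[
k|\partial V|=\sum_{P\in\cK}j_P(V)>\frac k4(n-|V|)\geq\frac{kn}8,
\]
so $|\partial V|>n/8\geq k^2/64$.

Suppose that the first condition fails. For $L\in\partial V$, let $v_L\geq1$ be the number of points of $V$ on $L$. Two points lie on at most one line, so $\sum_L(v_L-1)^2\leq\sum_Lv_L(v_L-1)\leq|V|^2$. By the Cauchy--Schwarz inequality,
\[
\frac k4|V|<\sum_{P\in V}j_P(V)=\sum_{L\in\partial V}v_L\leq|\partial V|+|V|\sqrt{|\partial V|}.
\]
One of the two terms on the right exceeds $k|V|/8$, which proves the claim.

Since $\tau\leq\exp(-2p)$, the sum in the statement is at most
\[
\sum_{i\geq1}n^i\exp(-\lambda i/4)+(n+1)^{s+3}\exp(-\lambda k/32).
\]
The first part is $o(1/n)$ because $\lambda/\log n\to\infty$. So is the second, because $(s+3)\log(n+1)\leq(\frac1{50}+o(1))\lambda k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $\gamma_V=\sum_{P\in\cK}c_{|V\triangle\{P\}|}$. Then $0\leq\gamma_V\leq nc_0$, and $\gamma_V=0$ if $|V|>s+3$. Moreover,
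\[
\E[\Theta w]=\sum_V\gamma_V\,\tau^{|\partial V|},\qquad
\E[Ww]=\sum_V\sum_{P\in\cK}c_{|V\triangle\{P\}|}\,\E[m_Px_V].
\]
The coefficient $c_{|V\triangle\{P\}|}$ depends only on whether $P\in V$. So, by \eqref{eq:E2}, the inner sum is at least $\frac\lambda4\gamma_V\tau^{|\partial V|}$ when $V$ is good. For any $V$ it is at least $-2\lambda\gamma_V\tau^{|\partial V|}$, since $j_P(V)\leq k$. Using \eqref{eq:e} and Lemmas~\ref{lem:bias} and~\ref{lem:bad}, we obtain, for large $k$,
\[
\E[Ww]\;\geq\;\frac\lambda4\,\E[\Theta w]-3\lambda nc_0\sum_{V\in\mathcal B}\tau^{|\partial V|}
\;\geq\;\lambda\Bigl(\frac h8-o(1)\Bigr)\E\,w\;\geq\;\frac{\lambda h}{9}\,\E\,w .
\]
On the other hand, $w\geq0$, so Lemma~\ref{lem:W} and \eqref{eq:e} give $\E[Ww]\leq(8n+4p^2nd)\,\E\,w$. As $\E\,w>0$, it follows that
\[
8+4p^2d\;\geq\;\frac{\lambda h}{9n}=\frac{\lambda}{27}\sqrt{\frac sn}\;\geq\;\frac1{27}\sqrt{\frac{\lambda^3}{202\,k\log k}}\;>\;9 .
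\]
Here we used $s\geq\lambda k/(101\log k)$ and $n\leq2k^2$. Hence
\[
d\geq\frac{k^2}{4\lambda^2}=4\cdot10^{-6}\,\frac{k^{4/3}}{(\log k)^{2/3}} .
\]
Since $n=k^2-k+1+d$, the theorem follows for all sufficiently large $k$.
\end{proof}

\end{document}
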